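\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\mathbb L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bX}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\md}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}

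\begin{document}

\begin{center}
{\LARGE\bf Weak lower semicontinuity along $\cA$-free sequences\\[3pt] without an extension property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} We study the weak lower semicontinuity of $u\mapsto\int_\Omega h(x,u)\md x$ on the fields $u\in L^p$, $1<p<\infty$, annihilated by a first-order operator $\cA$ of constant rank. The integrand has a recession function and no sign. Kr\"amer, Kr\"omer, Kru\v z\'ik and Path\'o characterized this property on domains with an $\cA$-free extension operator. We replace that hypothesis by an algebraic condition on the range of the symbol. It holds for every operator in the plane, for maximal rank and for constant complex rank. Under this condition, exactly and asymptotically $\cA$-free sequences give the same notion of lower semicontinuity on Lipschitz domains. On $C^1$ domains, this notion is equivalent to $\cA$-quasiconvexity together with an inequality for $\cA$-free fields on half-spaces. The condition is sharp. Whenever it fails, lower semicontinuity along tuples of $\cA$-free fields in $L^2$ is not a local property of the integrand, so no pointwise boundary condition can describe it.
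\end{quote}

\section{Introduction}

Our subject is the sequential weak lower semicontinuity in $L^p(\Omega;\R^m)$, $1<p<\infty$, of
\begin{equation}\label{I}
I(u)=I_h(u):=\int_\Omega h(x,u(x))\md x
\end{equation}
under a linear first-order constraint of constant rank. The constraint can be imposed exactly, $\cA u_k=0$, or asymptotically, $\cA u_k\to0$ in $W^{-1,p}$. If $h\ge0$, the distinction does not matter: by Fonseca and M\"uller \cite{FM}, the relevant condition is $\cA$-quasiconvexity in both cases. If $h$ has $p$-growth but no sign, concentrations at $\partial\Omega$ can lower the energy. For gradients this goes back to Meyers \cite{Mey}. There the missing condition is the quasiconvexity at the boundary of Ball and Marsden \cite{BM}; see \cite{Kro,Kru} and the survey \cite{BK}.

For general $\cA$, the strongest results known to us are those of Kr\"amer, Kr\"omer, Kru\v z\'ik and Path\'o \cite{KKKP}, which build on \cite{FK}. They characterize lower semicontinuity along asymptotically $\cA$-free sequences in \cite[Thm.~4.2]{KKKP}. For $\cA$-free sequences, \cite[Thm.~4.5]{KKKP} assumes that $\cA$-free fields on $\Omega$ extend boundedly to $\cA$-free fields on a larger domain. This already excludes the Cauchy--Riemann system on a disc. The boundary conditions in both theorems are formulated with test fields that satisfy the constraint up to a tolerance. Whether the two kinds of lower semicontinuity always agree is left open in \cite[Sec.~5.1]{KKKP}.

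One would like to drop the extension hypothesis and use an exact boundary condition. Let $h_\infty$ be the recession function of $h$, and let $H_{x_0}$ be the tangent half-space of $\Omega$ at $x_0\in\partial\Omega$. The natural candidate is
\begin{equation}\label{bc}
\int_{H_{x_0}}h_\infty(x_0,u(y))\md y\ge0\qquad\text{for all }u\in L^p(H_{x_0};\R^m)\text{ with }\cA u=0\text{ in }H_{x_0}.
\end{equation}
Neither this nor any other pointwise condition can work for all operators of constant rank.

\begin{example}\label{ex:cyl}
Let $n=3$, $z=x_1+ix_2$, and $\cA u=(\partial_{\bar z}u,\partial_3u)$ for $u$ with values in $\C\cong\R^2$. This operator is elliptic, so it has constant rank. Let $\Omega=\mathbb D\times(0,1)$, where $\mathbb D$ is the unit disc, and let $h(x,s)=a(x_3)|s|^p$ with $a\in C([0,1])$. An $\cA$-free field is a holomorphic function of $z$ alone, and
\[
I(u)=\|u\|_{L^p(\mathbb D)}^p\int_0^1a(t)\md t .
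\]
The normalized monomials $e_k=z^k/\|z^k\|_{L^p(\mathbb D)}$ tend weakly to zero. Hence $I$ is weakly lower semicontinuous along $\cA$-free sequences if and only if $\int_0^1a\ge0$, which is a nonlocal condition. On the other hand, $u_k=\psi(x_3)e_k(z)$ is asymptotically $\cA$-free for every smooth $\psi$, and $I(u_k)=\int_0^1a|\psi|^p$. Lower semicontinuity along such sequences therefore requires $a\ge0$. So the question of \cite{KKKP} has a negative answer for every $p$.
\end{example}

We identify the operators for which this phenomenon occurs. The range of the symbol $\bA(\zeta)$ has Pl\"ucker coordinates that are polynomials in $\zeta$. We say that $\cA$ has \emph{regular range} if, after their common factor has been removed, these polynomials have no common zero in $\C^n\setminus\{0\}$. Under this condition, the two kinds of lower semicontinuity agree on all Lipschitz domains. On $C^1$ domains and Lipschitz polyhedra they are equivalent to $\cA$-quasiconvexity together with \eqref{bc} (Theorem~\ref{thm:pos}). For \emph{every} other operator of constant rank, the phenomena of Example~\ref{ex:cyl} appear for tuples of $\cA$-free fields, with a quadratic integrand on a smooth convex domain (Theorem~\ref{thm:neg}).

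The link between algebra and lower semicontinuity is the estimate
\begin{equation}\label{K}
\inf\{\|u-v\|_{L^p(\Omega)}:\ v\in L^p(\Omega;\R^m),\ \cA v=0\}\le C\|\cA u\|_{W^{-1,p}(\Omega)} .
\end{equation}
We prove that, for any given $p$, it holds on all bounded Lipschitz domains if and only if $\cA$ has regular range (Theorem~\ref{thm:K}). Arroyo-Rabasa \cite{AR} proved \eqref{K} for operators of maximal rank, on arbitrary bounded open sets, and raised the question of such estimates under the constant rank condition. For constant complex rank, Korn- and Sobolev-type inequalities on domains are due to Schiffer \cite{Sch}, and extension results are conjectured in \cite{GS2}. The de Rham complex is treated in \cite{CM,Li}.

Our proof of \eqref{K} combines two known tools. The first is the Nullstellensatz for operators of constant complex rank \cite{GS,HNR}. The second is the use of kernels supported in a cone, as in Smith \cite{Sm}; see also \cite{IMOT}. We apply them to an annihilator of $\cA$ rather than to $\cA$ itself. The negative results are modelled on the tangential Cauchy--Riemann equations.

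Section~\ref{sec:pre} collects notation and known facts. Section~\ref{sec:range} introduces the range condition and relates it to \eqref{K}. The results on lower semicontinuity are proved in Section~\ref{sec:lsc} and summarized in Corollary~\ref{cor}. Section~\ref{sec:rem} discusses examples and what remains open. Three auxiliary proofs are given in the appendix.

\section{Preliminaries}\label{sec:pre}

Throughout, $n\ge2$, $1<p<\infty$, and $\Omega\subset\R^n$ is a bounded Lipschitz domain. For an open set $G$ and a distribution $f$ on $G$, let
\[
\|f\|_{-1,G}:=\sup\{|\langle f,\phi\rangle|:\ \phi\in C_c^\infty(G),\ \|\nabla\phi\|_{L^{p'}}\le1\}.
\]
If $G$ is bounded, this is an equivalent norm on $W^{-1,p}(G)$.

\subsection{The operator $\cA$ and $\cA$-quasiconvexity}

Given $A^{(1)},\dots,A^{(n)}\in\R^{d\times m}$, we write
\[
\cA u=\sum_{i=1}^nA^{(i)}\partial_iu,\qquad \bA(\zeta)=\sum_{i=1}^n\zeta_iA^{(i)}\quad(\zeta\in\C^n).
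\]
We always assume that $\cA$ has \emph{constant rank}: for some $r\ge1$, $\rank\bA(\xi)=r$ for all $\xi\in\R^n\setminus\{0\}$. If this also holds on $\C^n\setminus\{0\}$, we speak of \emph{constant complex rank}. The operator $\cA^N$ acts on $\R^{m\times N}$-valued fields column by column. We shall use the product rule
\begin{equation}\label{prod}
\langle\cA(\eta u),\phi\rangle=\langle\cA u,\eta\phi\rangle+\int\bA(\nabla\eta)u\cdot\phi\md x .
\end{equation}
A continuous function $f$ of $p$-growth is \emph{$\cA$-quasiconvex} if $f(s)\le\int_{(0,1)^n}f(s+\varphi)\md x$ for all $s\in\R^m$ and all $\mathbb Z^n$-periodic $\cA$-free $\varphi\in L^p_{\rm loc}$ with mean zero. By mollification, smooth $\varphi$ suffice.

\subsection{Weak lower semicontinuity}

We call $h\in C(\bar\Omega\times\R^m)$ \emph{admissible} if there is $h_\infty\in C(\bar\Omega\times\R^m)$, positively $p$-homogeneous in $s$, such that $|s|^{-p}(h-h_\infty)(x,s)\to0$ as $|s|\to\infty$, uniformly in $x$. For every $\eps>0$ there is then $C_\eps$ with
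\begin{equation}\label{cont}
\begin{aligned}
|h(x,a+b)-h(x,a)|&\le\eps(1+|a|^p)+C_\eps|b|^p,\\
|h_\infty(x,a+b)-h_\infty(x,a)|&\le\eps|a|^p+C_\eps|b|^p .
\end{aligned}
\end{equation}
Indeed, use uniform continuity when $|b|$ is small compared with $1+|a|$ (respectively $|a|$), and the growth bound otherwise. In particular, $I$ is uniformly continuous on bounded subsets of $L^p$.

A sequence is \emph{asymptotically $\cA$-free} if $\|\cA u_k\|_{-1,\Omega}\to0$. We say that $I$ is \emph{wlsc} along a class of sequences if $\liminf I(u_k)\ge I(u)$ whenever $\{u_k\}$ belongs to the class and $u_k\wto u$ in $L^p$. The following facts are \cite[Lemmas 2.14, 2.15 and Thm.~3.7]{FM}.

\begin{lemma}\label{lem:FM}
\begin{itemize}
\item[(i)] Let $u\in L^p_{\rm loc}$ be periodic with respect to a cube $Q$, with mean zero. There is a periodic $\cA$-free $v$ with mean zero and $\|u-v\|_{L^p(Q)}\le C\|\cA u\|_{W^{-1,p}_\#}$. Here $W^{-1,p}_\#$ is the dual of the space of periodic $W^{1,p'}$ functions.
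\item[(ii)] Let $u_k\wto u$ in $L^p(\Omega;\R^m)$ be asymptotically $\cA$-free. Along a subsequence, there are $\cA$-free fields $z_k$ such that $\{|z_k|^p\}$ is equiintegrable and $u_k-z_k\to0$ in measure.
\item[(iii)] If $f$ is continuous, $0\le f(x,s)\le C(1+|s|^p)$, and each $f(x,\cdot)$ is $\cA$-quasiconvex, then $I_f$ is wlsc along asymptotically $\cA$-free sequences.
\end{itemize}
\end{lemma}

The next reduction is essentially contained in \cite{FK,KKKP}. We include a proof in Appendix~\ref{app:red}.

\begin{lemma}\label{lem:red}
Let $h$ be admissible.
\begin{itemize}
\item[(i)] If $I$ is wlsc along $\cA$-free sequences, then $h(x,\cdot)$ is $\cA$-quasiconvex for all $x\in\Omega$.
\item[(ii)] Let $h(x,\cdot)$ be $\cA$-quasiconvex for all $x\in\Omega$. Then $I$ is wlsc along asymptotically $\cA$-free sequences if and only if $\liminf\int_\Omega h_\infty(x,w_k)\md x\ge0$ for every bounded, asymptotically $\cA$-free sequence $\{w_k\}$ that tends to zero in measure.
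\end{itemize}
\end{lemma}

\subsection{Domains with tangent cones}

A \emph{Lipschitz cone} is, in suitable orthonormal coordinates, a set $\{y_n>\gamma(y')\}$ with $\gamma$ Lipschitz and positively $1$-homogeneous.

\begin{definition}
The domain $\Omega$ \emph{has tangent cones} if for every $x_0\in\partial\Omega$ there are a Lipschitz cone $H_{x_0}$ and a $C^1$ diffeomorphism $\Psi_0$ from a neighborhood $O$ of $0$ onto a neighborhood of $x_0$ such that
\[
\Psi_0(0)=x_0,\qquad \nabla\Psi_0(0)=\Id,\qquad \Psi_0(O\cap H_{x_0})=\Psi_0(O)\cap\Omega .
\]
\end{definition}

Lipschitz polyhedra have tangent cones. So do $C^1$ domains, with $H_{x_0}=\{y\cdot\nu_{x_0}<0\}$ for the outer normal $\nu_{x_0}$.

\begin{lemma}\label{lem:flat}
Let $\Omega$ have tangent cones, $x_0\in\partial\Omega$, $H=H_{x_0}$ and $0<\kappa<1/2$. There are $\rho>0$ and a $C^1$ diffeomorphism $\Psi$ of $\R^n$ with $\Psi(0)=x_0$, $\nabla\Psi(0)=\Id$ and $|\nabla\Psi-\Id|\le\kappa$, such that $G:=\Psi(H)$ coincides with $\Omega$ in $B(x_0,\rho)$.

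Moreover, for $v\in L^p(G;\R^m)$ and $\tilde v=v\circ\Psi$, each of the numbers $\|\cA v\|_{-1,G}$ and $\|\cA\tilde v\|_{-1,H}$ is at most $C$ times the other plus $C\big\||\nabla\Psi-\Id|\,\tilde v\big\|_{L^p(H)}$. The constant depends only on $\cA$ and $p$.
\end{lemma}

\begin{proof}
Take $\Psi(y)=x_0+y+\chi(y/\delta)(\Psi_0(y)-x_0-y)$, where $\chi\in C_c^\infty$ equals $1$ near $0$ and $\delta$ is small. For $\phi\in C_c^1(G;\R^d)$ and $\tilde\phi=\phi\circ\Psi$, a change of variables gives
\[
|\langle\cA v,\phi\rangle-\langle\cA\tilde v,\tilde\phi\rangle|\le C\int_H|\nabla\Psi-\Id|\,|\tilde v|\,|\nabla\tilde\phi|\md y .
\]
The $L^{p'}$ norms of $\nabla\phi$ and $\nabla\tilde\phi$ are comparable, and the claim follows.
\end{proof}

\section{A condition on the range of the symbol}\label{sec:range}

\subsection{Definition and examples}

The minors of $\bA$ of order $r+1$ vanish on $\R^n$, hence on $\C^n$. Choose $r$ columns of $\bA(\zeta)$ whose exterior product is not identically zero, and divide this product by the greatest common divisor of its components. The result is a homogeneous polynomial
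\[
P:\C^n\to\Lambda^r\C^d
\]
with real coefficients and coprime components. The exterior product of any $r$ columns is a rational multiple of $P$, and by coprimality it is a polynomial multiple. So $P$ is unique up to a constant factor, and $P(\zeta)\ne0$ whenever $\rank\bA(\zeta)=r$. In particular, $P$ has no zero in $\R^n\setminus\{0\}$.

\begin{definition}
The operator $\cA$ has \emph{regular range} if $P(\zeta)\ne0$ for all $\zeta\in\C^n\setminus\{0\}$.
\end{definition}

Put $\bL(\zeta)f:=P(\zeta)\wedge f$ for $f\in\C^d$. Then $\bL\bA=0$. Decomposable $r$-vectors form a closed set, so every $P(\zeta)$ is decomposable. Hence $\dim\ker\bL(\zeta)=r$ whenever $P(\zeta)\ne0$, and
\begin{equation}\label{exact}
\ker\bL(\xi)=\ran\bA(\xi)\qquad\text{for }\xi\in\R^n\setminus\{0\}.
\end{equation}
If $\cA$ has regular range, $\bL(\partial)$ is thus an annihilator of $\cA$ of constant complex rank. Such annihilators are called natural in \cite{GS}.

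\begin{example}\label{ex:reg}
The following operators have regular range.
\begin{itemize}
\item[(a)] Operators of constant complex rank, such as $\dv$ and $\curl$.
\item[(b)] Operators of maximal rank, that is, with $\ran\bA(\xi)$ independent of $\xi\in\R^n\setminus\{0\}$. Here $P$ is constant.
\item[(c)] All operators of constant rank in dimension $n=2$. Indeed, binary forms with a common nontrivial zero have a common factor.
\item[(d)] Direct sums of operators with regular range, in particular $\cA^N$ if $\cA$ has regular range. Here $P$ is the exterior product of the polynomials of the summands.
\item[(e)] The operator $u\mapsto(\dv u,\curl u)$ on vector fields. At real frequencies its symbol has the same range as that of $(u,v)\mapsto(\dv u,\curl v)$, so the two have the same $P$. For $n\ge3$ it belongs to neither (a) nor (b).
\end{itemize}
\end{example}

\subsection{Operators with regular range}

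\begin{lemma}\label{lem:cone}
Let $\cL=\bL(\partial)$ be any homogeneous operator of order $e\ge0$ with real constant coefficients and constant complex rank. Let $\Gamma$ be a closed convex cone with nonempty interior. There is a matrix of distributions $K$, supported in $-\Gamma$, homogeneous of degree $e-n$ and smooth away from $0$, such that
\[
\Pi f:=f-K*\cL f
\]
satisfies $\cL\Pi f=0$ for all compactly supported distributions $f$. The operator $\Pi$ is a Fourier multiplier whose symbol is $0$-homogeneous and smooth away from $0$.

More precisely, for some $\ell\ge1$,
\begin{equation}\label{Pi}
\Pi f=\sum_{|\alpha|=\ell}\mathcal B_\alpha(k_\alpha*f),\qquad \cL\mathcal B_\alpha=0,
\end{equation}
where the $\mathcal B_\alpha$ are homogeneous differential operators of order $\ell$, and the functions $k_\alpha$ are homogeneous of degree $\ell-n$ and smooth away from $0$.
\end{lemma}

\begin{proof}
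Let $r'$ be the rank of $\bL$, and let $\mu$ be a minor of order $r'$. Let $K_\mu$ consist of the adjugate of the corresponding submatrix, placed in the transposed position and completed by zeros. Since all larger minors vanish, $\bL K_\mu\bL=\mu\bL$. The minors $\mu$ have no common zero in $\C^n\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains all monomials of some degree $\ell>e$. We obtain real polynomial matrices $K_\alpha$, homogeneous of degree $\ell-e$, with
\[
\bL(\zeta)K_\alpha(\zeta)\bL(\zeta)=\zeta^\alpha\bL(\zeta)\qquad(|\alpha|=\ell).
\]
(If $r'=0$, take $K_\alpha=0$.)

Choose $\omega\in C^\infty(S^{n-1})$ with support in $-\Gamma$ and integral $1$, and put
\[
k_\alpha(x)=\frac{\ell}{\alpha!}\,x^\alpha|x|^{-n}\omega(x/|x|).
\]
For a test function $\phi$ and $\theta\in S^{n-1}$,
\[
\phi(0)=\frac{(-1)^\ell}{(\ell-1)!}\int_0^\infty s^{\ell-1}\frac{\mathrm d^\ell}{\mathrm ds^\ell}\phi(s\theta)\md s .
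\]
Integration against $\omega(\theta)$ shows that $\sum_{|\alpha|=\ell}\partial^\alpha k_\alpha=\delta_0$. Now $K=\sum_\alpha K_\alpha(\partial)k_\alpha$ and $\mathcal B_\alpha=\partial^\alpha-K_\alpha(\partial)\cL$ satisfy \eqref{Pi}. The convolution kernel of $\Pi$ is homogeneous of degree $-n$ and smooth away from $0$. Its Fourier transform is therefore $0$-homogeneous and smooth away from $0$ \cite[Thms.~7.1.16, 7.1.18]{Hor}.
\end{proof}

\begin{proposition}\label{prop:K}
If $\cA$ has regular range, then \eqref{K} holds on every bounded Lipschitz domain.
\end{proposition}

\begin{proof}
Let $Y$ be the closure of $\cA(L^p(\Omega;\R^m))$ in $W^{-1,p}(\Omega;\R^d)$. By the open mapping theorem, it suffices to show that $\cA$ maps onto $Y$. Put
\[
X:=\{F\in L^p(\Omega;\R^{d\times n}):\ \dv F\in Y\}.
\]
This is a Banach space, and $\dv:X\to Y$ is onto. We construct a bounded operator $S:X\to L^p(\Omega;\R^m)$ for which $\cA S-\dv$ is compact.

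Since $\Omega$ is Lipschitz, there are finitely many open sets $O_j$ covering $\bar\Omega$, closed convex cones $\Gamma_j$ with nonempty interior, and $\rho>0$, such that
\begin{equation}\label{coneprop}
x+(\Gamma_j\cap\bar B(0,\rho))\subset\Omega\qquad\text{for all }x\in O_j\cap\Omega .
\end{equation}
Choose $\chi_j\in C_c^\infty(O_j)$ with $\sum\chi_j=1$ on $\bar\Omega$. Apply Lemma~\ref{lem:cone} to $\cL=P(\partial)\wedge{}$ and $\Gamma_j$. This gives a kernel $K^j$ and a multiplier $\Pi_j$, whose symbol we call $\sigma_j$. By \eqref{exact}, $\sigma_j(\xi)$ takes values in $\ran\bA(\xi)$.

Let $\bA(\xi)^\dagger$ be the Moore--Penrose inverse. It is smooth on $\R^n\setminus\{0\}$ because the rank is constant. By Mikhlin's theorem,
\[
\widehat{S_jF}(\xi):=\bA(\xi)^\dagger\sigma_j(\xi)\hat F(\xi)\xi
\]
defines a bounded operator on $L^p(\R^n)$. It maps real fields to real fields, and $\cA S_jF=\Pi_j\dv F$ for compactly supported $F$.

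Extend $F\in X$ by zero, let $f=\dv F$ on $\R^n$, and put $SF:=\sum_j\chi_jS_jF$. In $\Omega$ we have
\begin{equation}\label{param}
\cA SF=f+\sum_j\bA(\nabla\chi_j)S_jF-\sum_j\chi_j\,K^j*\cL f .
\end{equation}
Since $f|_\Omega\in Y$ and $\cL\cA=0$, the distribution $\cL f$ vanishes in $\Omega$. Let $\psi\in C_c^\infty(B(0,\rho))$ equal $1$ near $0$. By \eqref{coneprop}, $(\psi K^j)*\cL f=0$ in $O_j\cap\Omega$. Thus $K^j$ can be replaced in \eqref{param} by the smooth function $(1-\psi)K^j$. Both sums in \eqref{param} are then bounded operators from $X$ to $L^p(\Omega;\R^d)$, hence compact into $W^{-1,p}(\Omega;\R^d)$.

So $\cA S:X\to Y$ is a compact perturbation of a surjection. Its range is closed and has finite codimension in $Y$ \cite[Thm.~IV.5.26]{Kato}. The space $\cA(L^p)$ lies between this range and $Y$. It is therefore closed, and equals $Y$.
\end{proof}

\begin{lemma}\label{lem:H}
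Let $H$ be a Lipschitz cone.
\begin{itemize}
\item[(i)] If $\cA$ has regular range, then for every $u\in L^p(H;\R^m)$ there is an $\cA$-free $v\in L^p(H;\R^m)$ with $\|u-v\|_{L^p(H)}\le C\|\cA u\|_{-1,H}$.
\item[(ii)] If $\cA$ has constant complex rank, then the restrictions of the $\cA$-free fields in $C_c^\infty(\R^n;\R^m)$ are dense in $\{u\in L^p(H;\R^m):\cA u=0\text{ in }H\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $H=\{y_n>\gamma(y')\}$, and let $L>0$ be a Lipschitz constant of $\gamma$.

(i) Apply Proposition~\ref{prop:K} on $H_1=\{|y'|<1,\ \gamma(y')<y_n<L+1\}$ and rescale. We find $\cA$-free fields $v_R$ on $RH_1$ with $\|u-v_R\|_{L^p(RH_1)}\le C\|\cA u\|_{-1,H}$, where $C$ is independent of $R$. Take a weak limit as $R\to\infty$.

(ii) Apply Lemma~\ref{lem:cone} with $\cL=\cA$ and $\Gamma=\{y_n\ge L|y'|\}$, so that $H+\Gamma\subset H$. Let $u\in L^p(H;\R^m)$ be $\cA$-free in $H$, and extend it by zero. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ equals $1$ on $B(0,1)$. The distribution $\cA(\chi_Ru)-\bA(\nabla\chi_R)u$ is supported in $\partial H$. Therefore
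\[
\Pi(\chi_Ru)=\chi_Ru-K*(\bA(\nabla\chi_R)u)\qquad\text{in }H.
\]
Since $K$ is homogeneous of degree $1-n$, H\"older's inequality shows that the last term is $O(R^{-n/p})$ on compact sets. Hence $\Pi u=u$ in $H$.

As $\Pi$ is bounded on $L^p$, it remains to approximate $\Pi\phi$ for $\phi\in C_c^\infty$. By \eqref{Pi}, the field $\sum_\alpha\mathcal B_\alpha(\chi_R\,(k_\alpha*\phi))$ is smooth, compactly supported and $\cA$-free. Its difference from $\Pi\phi$ vanishes on $B(0,R)$ and is bounded by $C|y|^{-n}$, uniformly for large $R$. This difference tends to zero in $L^p$.
\end{proof}

\subsection{Operators without regular range}\label{ss:bad}

Now let $P(\zeta_0)=0$ for some $\zeta_0\in\C^n\setminus\{0\}$. Since $P$ has no nontrivial real zero, the real and imaginary parts of $\zeta_0$ are linearly independent. After a rotation of coordinates and a scaling of $\zeta_0$,
\[
\zeta_0=(\xi_0,\tau_0),\qquad \xi_0\in\R^{n-1},\quad|\xi_0|=1,\quad\im\tau_0>0 .
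\]
We write $x=(y,t)\in\R^{n-1}\times\R$, $D_y=-i\nabla_y$ and $D_t=-i\partial_t$. From now on, $\xi$ denotes a point of $\R^{n-1}$, and $B'_R$ is the ball of radius $R$ about $0$ in $\R^{n-1}$. Fields may be complex-valued. We fix a smooth bounded convex domain $\Omega_*$ with
\[
Z:=B_2'\times(0,1)\subset\Omega_*\subset B_3'\times(0,\infty).
\]
Finally, put $A_0=\bA(\zeta_0)$ and $A_n=A^{(n)}$. Then $\rank A_0<r=\rank A_n$.

\medskip\noindent
\emph{Exponential solutions.} Let $\cV_s$ be the space of $\C^m$-valued polynomials $q(t)$ of degree less than $s$ with $A_0q+A_nD_tq=0$. For $q\in\cV_s$, the field $e^{i\zeta_0\cdot x}q(t)$ is $\cA$-free. The spaces $\cW_s=\{q(0):q\in\cV_s\}$ increase with $s$. Differentiating and integrating $q$, we see that
\[
\cW_{s+1}=\{v:\ A_0v\in A_n\cW_s\}.
\]
(This is the Wong sequence \cite{Wong} of a matrix pencil.) Fix $s\ge1$ with $\cW_{s+1}=\cW_s$, and write $\cV=\cV_s$, $\cW=\cW_s$. Then $A_0$ induces an injective map $\C^m/\cW\to\C^d/A_n\cW$, so
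\begin{equation}\label{dim}
\dim(\ran A_0+A_n\cW)=m-\dim\cW+\dim A_n\cW\ge m-\dim\ker A_n=r .
\end{equation}

\medskip\noindent
\emph{Tangential equations.} Write $\bL(\xi,\sigma)=\sum_{l=0}^eL_l(\xi)\sigma^l$. From $\bL\bA=0$ we get
\[
\bL(\xi,\sigma)\bA(\xi,\tau)=(\tau-\sigma)\bL(\xi,\sigma)A_n .
\]
Comparing powers of $\sigma$ gives $L_eA_n=0$ and $L_{l-1}A_n=\tau L_lA_n-L_l\bA(\xi,\tau)$ for $1\le l\le e$. By downward induction, every $\cA$-free field satisfies $L_l(D_y)A_nu=0$ for all $l$.

Let $T(\xi)$ be the matrix obtained by stacking the $L_l(\xi)A_n$. Thus
\[
\ker T(\xi)=\{w\in\C^m:\ P(\xi,\tau)\wedge A_nw=0\text{ for all }\tau\in\C\}.
\]
Let $\Theta(\xi)$ be the orthogonal projection onto $(\ker T(\xi))^\perp$. By homogeneity, $\Theta(\lambda\xi)=\Theta(\xi)$ for real $\lambda\ne0$. Lemma~\ref{lem:decell} provides a polynomial $g\ge0$, $g\not\equiv0$, such that $M:=g\Theta$ is a polynomial left multiple of $T$. Consequently,
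\begin{equation}\label{tan}
M(D_y)u=0\quad\text{for every $\cA$-free $u$},\qquad |M(\xi)|\le g(\xi).
\end{equation}

The set
\[
\Xi:=\{\xi\in\R^{n-1}\setminus\{0\}:\ P(\xi,\tau)\ne0\text{ for all }\tau\in\C\}
\]
is invariant under multiplication by nonzero reals. By Gauss's lemma, the components of $P$ are coprime in $\R(\xi)[\tau]$. Some polynomial combination of them is therefore a polynomial $b\not\equiv0$ in $\xi$ alone. Every $\xi\neq0$ with $b(\xi)\ne0$ belongs to $\Xi$, so $\Xi$ has full measure.

The next lemma says that the exponential solutions cannot all be reached from frequencies in $\Xi$.

\begin{lemma}\label{lem:key}
There is no sequence $\xi_j\in\Xi$ such that $\xi_j\to\xi_0$ and $\Theta(\xi_j)w\to0$ for all $w\in\cW$.
\end{lemma}

\begin{proof}
Suppose there is one. By \eqref{dim}, there are $a_1,\dots,a_l\in\C^m$ and $w_{l+1},\dots,w_r\in\cW$ with
\[
\omega:=A_0a_1\wedge\dots\wedge A_0a_l\wedge A_nw_{l+1}\wedge\dots\wedge A_nw_r\ne0 .
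\]
The vectors $w_i^j=w_i-\Theta(\xi_j)w_i$ lie in $\ker T(\xi_j)$ and converge to $w_i$. Put
\[
\omega_j(\tau):=\bA(\xi_j,\tau)a_1\wedge\dots\wedge\bA(\xi_j,\tau)a_l\wedge A_nw^j_{l+1}\wedge\dots\wedge A_nw_r^j .
\]
For each $\tau\in\C$, all factors lie in the $r$-dimensional space $\ker\bL(\xi_j,\tau)$. Hence $\omega_j(\tau)=c_j(\tau)P(\xi_j,\tau)$. Since $P(\xi_j,\cdot)$ has no zero, $c_j$ is entire.

The polynomial $P(\xi_0,\cdot)$ is nonzero on the real axis, so it has no zero on some circle about $\tau_0$. On this circle, $c_j$ is bounded uniformly for large $j$. By the maximum principle, $c_j(\tau_0)$ is bounded. Since $P(\xi_j,\tau_0)\to P(\zeta_0)=0$, we get $\omega=\lim\omega_j(\tau_0)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:notK}
For every $p\in(1,\infty)$, the estimate \eqref{K} fails on $\Omega_*$.
\end{proposition}

\begin{proof}
We use H\"ormander's device of localizing a polynomial at infinity \cite[Sec.~10.2]{Hor}. Let $\mu$ be the degree of $g(k\xi_0+\xi)$ in $k$, and let $g_\infty(\xi)\not\equiv0$ be the coefficient of $k^\mu$. By \eqref{tan}, $M(k\xi_0+\xi)$ has degree at most $\mu$ in $k$. Let $M_\infty(\xi)$ be its coefficient of $k^\mu$.

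Assume \eqref{K}. For $q\in\cV$ and $0\ne\psi\in C_c^\infty(B_1')$, put
\[
u_k(x)=k^{1/p}\psi(y)e^{ik\zeta_0\cdot x}q(kt).
\]
Then $\cA u_k\wto0$ in $L^p(\Omega_*)$, so $\|\cA u_k\|_{-1,\Omega_*}\to0$. Hence there are $\cA$-free $v_k$ with $u_k-v_k\to0$ in $L^p$. It follows that
\[
V_k(y,t):=k^{-1/p}e^{-ik\xi_0\cdot y}v_k(y,t/k)\ \longrightarrow\ \psi(y)e^{i\tau_0t}q(t)\qquad\text{in }L^p(Z).
\]
By \eqref{tan}, $k^{-\mu}M(k\xi_0+D_y)V_k=0$. In the limit, $M_\infty(D_y)(\psi\,q(t))=0$. Since $\hat\psi\ne0$ almost everywhere, $M_\infty(\xi)q(t)=0$ for all $\xi$ and $t$. Thus $M_\infty(\xi)$ vanishes on $\cW$.

Choose $\xi$ with $g_\infty(\xi)b(\xi)\ne0$. For large $k$ we have $k\xi_0+\xi\in\Xi$, and
\[
\Theta(\xi_0+\xi/k)w=\frac{M(k\xi_0+\xi)w}{g(k\xi_0+\xi)}\longrightarrow\frac{M_\infty(\xi)w}{g_\infty(\xi)}=0\qquad(w\in\cW).
\]
This contradicts Lemma~\ref{lem:key}.
\end{proof}

Propositions~\ref{prop:K} and \ref{prop:notK} together give the following.

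\begin{theorem}\label{thm:K}
Let $\cA$ be a first-order operator of constant rank, and let $1<p<\infty$. Then \eqref{K} holds on all bounded Lipschitz domains if and only if $\cA$ has regular range.
\end{theorem}

\section{Consequences for weak lower semicontinuity}\label{sec:lsc}

\subsection{A pointwise characterization}

\begin{proposition}\label{prop:pos}
Let $\cA$ have regular range, let $\Omega$ have tangent cones, and let $h$ be admissible, with $h(x,\cdot)$ $\cA$-quasiconvex for all $x\in\Omega$. Then $I$ is wlsc along asymptotically $\cA$-free sequences if and only if \eqref{bc} holds at every $x_0\in\partial\Omega$.
\end{proposition}

\begin{proof}
``Only if'': Fix $x_0\in\partial\Omega$, and take $H,\Psi,G,\rho$ from Lemma~\ref{lem:flat} with $\kappa=1/4$. Let $u\in L^p(H;\R^m)$ be $\cA$-free. Put $\tilde v_k(y)=k^{n/p}u(ky)$ and $v_k=\tilde v_k\circ\Psi^{-1}$. By Lemma~\ref{lem:flat} and dominated convergence,
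\[
\|\cA v_k\|_{-1,G}\le C\big\||\nabla\Psi(\cdot/k)-\Id|\,u\big\|_{L^p(H)}\to0 .
\]
Let $\eta\in C_c^\infty(B(x_0,\rho))$ equal $1$ near $x_0$. Since $v_k\to0$ in $L^p$ away from $x_0$, \eqref{prod} shows that $w_k=\eta v_k$ is asymptotically $\cA$-free in $\Omega$. This sequence is bounded and tends to zero in measure. Moreover,
\[
\int_\Omega h_\infty(x,w_k)\md x\to\int_Hh_\infty(x_0,u)\md y .
\]
Now \eqref{bc} follows from Lemma~\ref{lem:red}(ii).

``If'': Let $w_k\wto0$ be asymptotically $\cA$-free, and let $\eps>0$. We claim that for every $x_0\in\bar\Omega$ there is $\delta>0$ such that
\begin{equation}\label{local}
\liminf_{k\to\infty}\int_\Omega\big(h_\infty(x,\eta w_k)+\eps|\eta w_k|^p\big)\md x\ge0\qquad\text{for all }\eta\in C_c^\infty(B(x_0,\delta)).
\end{equation}
Write $v_k=\eta w_k$. By taking $\delta$ small, we may replace $h_\infty(x,\cdot)$ by $h_\infty(x_0,\cdot)$, at the cost of halving $\eps$.

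Let first $x_0\in\Omega$, and let $B(x_0,\delta)$ be compactly contained in a cube $Q\subset\Omega$. The mean of $v_k$ over $Q$ tends to zero. By \eqref{prod} and Rellich's theorem, $\cA v_k\to0$ in $W^{-1,p}_\#$. Lemma~\ref{lem:FM}(i) gives periodic $\cA$-free fields $a_k$ with mean zero and $\|v_k-a_k\|_{L^p(Q)}\to0$. The function $h_\infty(x_0,s)=\lim_{\lambda\to\infty}\lambda^{-p}h(x_0,\lambda s)$ is $\cA$-quasiconvex, so $\int_Qh_\infty(x_0,a_k)\ge0$. Together with \eqref{cont}, this proves \eqref{local}.

Let now $x_0\in\partial\Omega$. Take $H,\Psi,G,\rho$ from Lemma~\ref{lem:flat}, with $\kappa$ to be chosen, and let $\delta\le\rho$. All $\phi\in C_c^\infty(G)$ vanish on a fixed nonempty open subset of $B(x_0,\rho)$. By Poincar\'e's inequality, those with $\|\nabla\phi\|_{L^{p'}}\le1$ form a bounded set in $W^{1,p'}(B(x_0,\rho))$. So \eqref{prod} and Rellich's theorem give $\|\cA v_k\|_{-1,G}\to0$.

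Put $\tilde v_k=v_k\circ\Psi$. Lemmas~\ref{lem:flat} and \ref{lem:H}(i) provide $\cA$-free fields $a_k\in L^p(H;\R^m)$ with
\[
\|\tilde v_k-a_k\|_{L^p(H)}\le C\kappa\|\tilde v_k\|_{L^p(H)}+o(1),
\]
where $C$ is independent of $\kappa$. By \eqref{bc} and \eqref{cont}, for every $\eps'>0$,
\[
\int_Hh_\infty(x_0,\tilde v_k)\md y\ge-(\eps'+CC_{\eps'}\kappa^p)\|\tilde v_k\|_{L^p(H)}^p-o(1).
\]
The left-hand side differs from $\int_\Omega h_\infty(x_0,v_k)\md x$ by at most $C\kappa\|v_k\|_{L^p}^p$, and the norms of $v_k$ and $\tilde v_k$ are comparable. Choosing first $\eps'$ and then $\kappa$ small, we obtain \eqref{local}.

Finally, cover $\bar\Omega$ by finitely many of these balls. Choose cut-off functions $\eta_j\ge0$ supported in them with $\sum_j\eta_j^p=1$ on $\bar\Omega$. By homogeneity, $h_\infty(x,w_k)=\sum_jh_\infty(x,\eta_jw_k)$. Summing \eqref{local} gives
\[
\liminf_{k\to\infty}\int_\Omega h_\infty(x,w_k)\md x\ge-\eps\sup_k\|w_k\|_{L^p}^p .
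\]
As $\eps$ is arbitrary, Lemma~\ref{lem:red}(ii) applies.
\end{proof}

\begin{theorem}\label{thm:pos}
Let $\cA$ be a first-order operator of constant rank with regular range. Let $1<p<\infty$, let $\Omega$ be a bounded Lipschitz domain, and let $h$ be admissible. Then $I$ is wlsc along $\cA$-free sequences if and only if it is wlsc along asymptotically $\cA$-free sequences.

If $\Omega$ has tangent cones, in particular if it is of class $C^1$, both properties hold if and only if
\begin{itemize}
\item[(i)] $h(x,\cdot)$ is $\cA$-quasiconvex for all $x\in\Omega$, and
\item[(ii)] \eqref{bc} holds for all $x_0\in\partial\Omega$.
\end{itemize}
If in addition $\cA$ has constant complex rank, it suffices to test \eqref{bc} with $\cA$-free fields in $C_c^\infty(\R^n;\R^m)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:K}, an asymptotically $\cA$-free sequence differs from an $\cA$-free one by a null sequence in $L^p$. The first assertion thus follows from the uniform continuity of $I$ on bounded sets. The second follows from Lemma~\ref{lem:red}(i) and Proposition~\ref{prop:pos}, and the third from Lemma~\ref{lem:H}(ii).
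\end{proof}

On a general Lipschitz domain, the first assertion shows that the criterion of \cite[Thm.~4.2]{KKKP} also characterizes lower semicontinuity along $\cA$-free sequences.

\subsection{Failure of locality}

We return to the setting of Section~\ref{ss:bad} and take $p=2$. The aim is to detect the obstruction of Lemma~\ref{lem:key} by a quadratic form. To this end, we collect all exponential solutions in one matrix-valued field.

Let $\bX$ be the space of linear maps $\cV\to\C^m$. A basis of $\cV$ identifies it with $\C^{m\times\dim\cV}\cong\R^{m\times N}$, where $N=2\dim\cV$. Matrices and differential operators act on $\bX$ from the left. Consider the subspace
\[
\bX_0:=\{U_\Phi:\ \Phi\in\C[\tau]\},\qquad U_\Phi q:=(\Phi(D_t)q)(0),
\]
and let $E$ be the orthogonal projection of $\bX$ onto $\bX_0^\perp$.

We regard $\ker A_0$ as the space of constant polynomials in $\cV$. Since $\dim\ker A_0>\dim\ker A_n$, there is $v_*\in\ker A_0$ with $|A_nv_*|=1$. Define the complex-linear functional
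\[
\pi U:=(A_nUv_*)\cdot\overline{A_nv_*}\qquad(U\in\bX).
\]
Then $\pi U_\Phi=\Phi(0)$. As $D_t$ is nilpotent on $\cV$, the map $\Phi(D_t)$ is invertible on $\cV$ if $\Phi(0)\ne0$. Therefore, for $U\in\bX_0$,
\begin{equation}\label{X0}
Uv=(\pi U)v\quad\text{for all }v\in\ker A_0,\qquad\text{and}\qquad \ran U=\cW\quad\text{if }\pi U\ne0 .
\end{equation}
The field $U^*$ defined by $U^*(x)q:=e^{i\zeta_0\cdot x}q(t)$ is $\cA^N$-free. By Taylor's formula it takes values in $\bX_0$, so
\begin{equation}\label{Ustar}
EU^*=0,\qquad\pi U^*(x)=e^{i\zeta_0\cdot x}.
\end{equation}

\begin{lemma}\label{lem:ode}
For every $\eps>0$ there is $C_\eps$ with the following property. Let $\xi\in\Xi$ with $|\xi|\ge1$, and let $U\in L^2((0,1);\bX)$ with $\bA(\xi,D_t)U\in L^2$. Then, with norms in $L^2(0,1)$,
\[
\|\pi U\|^2\le\eps\|U\|^2+C_\eps\big(\|EU\|^2+|\xi|^{-2}\|\bA(\xi,D_t)U\|^2+\|\Theta(\xi)U\|^2\big).
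\]
\end{lemma}

\begin{proof}
Up to a null set, $(0,1)$ is covered by subintervals of length $1/|\xi|$ with each point in at most two of them. Rescaling each of these, we see that it suffices to treat $|\xi|=1$.

Suppose the claim fails for some $\eps$. Then there are unit vectors $\xi_j\in\Xi$ and functions $U_j$ with $\|U_j\|=1$ and $\|\pi U_j\|^2\ge\eps$, such that $EU_j$, $\bA(\xi_j,D_t)U_j$ and $\Theta(\xi_j)U_j$ tend to zero in $L^2$. Along a subsequence, $\xi_j\to\xi$, $\Theta(\xi_j)\to\Theta_\infty$ and $U_j\wto U$. In the limit,
\[
EU=0,\qquad\bA(\xi,D_t)U=0,\qquad\Theta_\infty U=0 .
\]
Since $\bA(\xi_j,D_t)=\bA(\xi_j,0)+A_nD_t$, the sequence $A_nU_j$ is bounded in $W^{1,2}(0,1)$. Hence $\pi U_j$ converges strongly to $\varphi:=\pi U$, and $\varphi\ne0$.

By \eqref{X0},
\[
\varphi\,\bA(\xi,0)v+(D_t\varphi)A_nv=0\qquad\text{for all }v\in\ker A_0 .
\]
The choice $v=v_*$ shows that $\varphi=ce^{i\tau t}$ for some $c\ne0$ and $\tau\in\C$. It follows that $\bA(\xi,\tau)$ vanishes on $\ker A_0$.

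Put $\lambda=\im\tau/\im\tau_0$. The vector $(\xi,\tau)-\lambda\zeta_0$ is real, and the symbol at this vector vanishes on $\ker A_0$, which has dimension greater than $m-r$. By the constant rank condition the vector is zero. Thus $\lambda=\pm1$ and $\lambda\xi_j\to\xi_0$.

By \eqref{X0}, $\ran U(t)=\cW$ for almost every $t$, so $\Theta_\infty$ vanishes on $\cW$. Since $\Theta(\lambda\xi_j)=\Theta(\xi_j)$, this contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{proposition}\label{prop:small}
For every $\eps>0$ there are $\Lambda,\delta>0$ such that
\[
\int_{\{|y|<1,\ |y-y_0|<\delta\}\times(0,1)}|\pi U|^2\md x\le\int_Z\big(\eps|U|^2+\Lambda|EU|^2\big)\md x
\]
for all $y_0\in\R^{n-1}$ and all $\cA^N$-free $U\in L^2(Z;\bX)$.
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(B_2';[0,1])$ equal $1$ on $B_1'$, and let $V=\chi(y)U$. A hat denotes the unitary Fourier transform in $y$. From $\cA^NU=0$, \eqref{tan} and Leibniz's rule, we get for almost every $\xi$
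\[
\bA(\xi,D_t)\hat V=\big(\bA(D_y\chi,0)U\big)^\wedge,\qquad
g(\xi)\Theta(\xi)\hat V=-\sum_{\alpha\ne0}\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha M(\xi)\,\big(U D_y^\alpha\chi\big)^\wedge .
\]
The sum is finite. For $0<\theta\le1$, let
\begin{equation}\label{Sigma}
\Sigma_\theta:=\{|\xi|\le1/\theta\}\cup\Big\{\theta g(\xi)\le\max_{\alpha\ne0}|\partial^\alpha M(\xi)|\Big\}.
\end{equation}
The two identities and Plancherel's theorem give
\[
\int_{\R^{n-1}\setminus\Sigma_\theta}\int_0^1\big(|\xi|^{-2}|\bA(\xi,D_t)\hat V|^2+|\Theta(\xi)\hat V|^2\big)\md t\md\xi\le C\theta^2\|U\|_{L^2(Z)}^2,
\]
with $C$ independent of $\theta$.

Split $\pi V=\varphi_1+\varphi_2$, where $\hat\varphi_2$ is the restriction of $\pi\hat V$ to $\Sigma_\theta$. Apply Lemma~\ref{lem:ode} with $\eps'=\eps/6$ and integrate over $\xi\in\Xi\setminus\Sigma_\theta$. This yields
\[
\|\varphi_1\|_{L^2}^2\le(\eps'+CC_{\eps'}\theta^2)\|U\|_{L^2(Z)}^2+C_{\eps'}\|EU\|_{L^2(Z)}^2 .
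\]
Fix $\theta$ with $CC_{\eps'}\theta^2\le\eps'$. By Lemma~\ref{lem:thin}, applied for each $t$, there is $\delta>0$ such that
\[
\int_{\{|y-y_0|<\delta\}\times(0,1)}|\varphi_2|^2\md x\le\eps'\|U\|_{L^2(Z)}^2\qquad\text{for all }y_0 .
\]
Since $|\pi U|^2\le2|\varphi_1|^2+2|\varphi_2|^2$ for $|y|<1$, the claim holds with $\Lambda=2C_{\eps'}$.
\end{proof}

\begin{theorem}\label{thm:neg}
Let $\cA$ be a first-order operator of constant rank without regular range, and let $p=2$. There are $N\in\mathbb N$, a smooth bounded convex domain $\Omega$, and integrands $h$ and $h_{x_0}$ $(x_0\in\bar\Omega)$, smooth in $x$ and quadratic forms on $\R^{m\times N}$, with the following properties.
\begin{itemize}
\item[(i)] Each $h_{x_0}$ agrees with $h$ for $x$ near $x_0$, and $I_{h_{x_0}}$ is wlsc along $\cA^N$-free sequences.
\item[(ii)] $I_h$ is not wlsc along $\cA^N$-free sequences.
\item[(iii)] For some $x_0$, $I_{h_{x_0}}$ is not wlsc along asymptotically $\cA^N$-free sequences.
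\end{itemize}
\end{theorem}

\begin{proof}
Let $\Omega=\Omega_*$. The moduli $|U^*|$ and $|\pi U^*|$ depend only on $t$ and decay exponentially. Put
\[
c_1=\int_0^\infty|U^*|^2\md t,\qquad c_2=\int_0^\infty|\pi U^*|^2\md t>0 .
\]
Choose $\eps>0$ with $\eps|B_3'|c_1<|B'_{1/2}|c_2$, and take $\Lambda,\delta$ from Proposition~\ref{prop:small}. Let $\eta\in C_c^\infty(B_1'\times(-1,1);[0,1])$ equal $1$ on $B'_{1/2}\times(-\frac12,\frac12)$. Let $\beta\in C_c^\infty(B_\delta';[0,1])$ equal $1$ near $0$. For $x_0=(y_0,t_0)$, define
\begin{align*}
h(x,U)&:=\eps|U|^2+\Lambda|EU|^2-\eta(x)|\pi U|^2,\\
h_{x_0}(x,U)&:=\eps|U|^2+\Lambda|EU|^2-\beta(y-y_0)\eta(x)|\pi U|^2 .
\end{align*}

(i) By Proposition~\ref{prop:small}, the continuous quadratic form $I_{h_{x_0}}$ is nonnegative on the closed subspace of $\cA^N$-free fields. It is therefore convex on this subspace, and hence weakly lower semicontinuous there.

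(ii) The fields $U_k(x)=\sqrt k\,U^*(kx)$ are $\cA^N$-free and tend weakly to zero in $L^2(\Omega)$. By \eqref{Ustar},
\[
\limsup_{k\to\infty}I_h(U_k)\le\eps|B_3'|c_1-|B_{1/2}'|c_2<0=I_h(0).
\]

(iii) Take $x_0=0$ and a nonzero $\psi\in C_c^\infty(B'_{1/2})$ supported in $\{\beta=1\}$. Then $\cA^N(\psi U_k)\wto0$ in $L^2$, so $\{\psi U_k\}$ is asymptotically $\cA^N$-free. It tends weakly to zero, whereas $I_{h_0}(\psi U_k)\to\|\psi\|_{L^2}^2(\eps c_1-c_2)<0$.
\end{proof}

Theorems~\ref{thm:K}, \ref{thm:pos} and \ref{thm:neg}, together with Example~\ref{ex:reg}(d), yield the following classification.

\begin{corollary}\label{cor}
For a first-order operator $\cA$ of constant rank, the following are equivalent. In {\rm(c)--(e)}, the assertion is required for all $1<p<\infty$, all $N\in\mathbb N$, all bounded $C^1$ domains and all admissible $h$.
\begin{itemize}
\item[(a)] $\cA$ has regular range.
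\item[(b)] For some, or equivalently every, $p\in(1,\infty)$, \eqref{K} holds on all bounded Lipschitz domains.
\item[(c)] Lower semicontinuity along $\cA^N$-free sequences implies lower semicontinuity along asymptotically $\cA^N$-free sequences.
\item[(d)] Lower semicontinuity along $\cA^N$-free sequences is equivalent to conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:pos} for $\cA^N$.
\item[(e)] Lower semicontinuity along $\cA^N$-free sequences is local: if $h$ agrees near each point of $\bar\Omega$ with an admissible integrand whose functional has this property, then $I_h$ has it.
\end{itemize}
\end{corollary}

\section{Concluding remarks}\label{sec:rem}

\subsection{Operators covered by Theorem~\ref{thm:pos}}

For $\cA=\curl$, the equivalence of the two kinds of lower semicontinuity was left open in \cite{KKKP} for $n\ge3$. It is contained in Theorem~\ref{thm:pos}, although this special case is also accessible through \cite{CM} or \cite{Li}. For operators of maximal rank, the first assertion of the theorem also follows from the estimate in \cite{AR}.

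The last assertion of the theorem shows that the compactly supported test fields of \cite[(1.2)]{KKKP} suffice for every operator of constant complex rank. As observed there, they do not suffice for the Cauchy--Riemann system. For that system, \eqref{bc} is an inequality on the Bergman space of a half-plane $H$. For instance, if $u\in L^2(H)$ is holomorphic, its Fourier transform along each line parallel to $\partial H$ is supported in a half-line, so $\int_Hu^2=0$. Hence $u\mapsto\int_\Omega u^2$ is sequentially weakly continuous on the holomorphic $L^2$ functions of any bounded $C^1$ domain. This recovers a compactness phenomenon that goes back to Friedrichs \cite{Fri}.

\subsection{Tuples are needed in the converse}

Theorem~\ref{thm:neg} is false with $N=1$. Let $\cA$ be $\bar\partial$ acting on $(0,1)$-forms in $\C^3\cong\R^6$. In suitable linear coordinates $(a,a')\in\C^3\times\C^3$, the complexified symbol is $(u,u')\mapsto(a\wedge u,a'\wedge u')$. The components of $P$ are the products $a_ja'_l$, and they vanish at $a=0$. So the range is not regular.

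However, the kernels of the symbol at real frequencies fill the whole space of values. Testing with plane waves shows that every $\cA$-quasiconvex function is convex. By Lemma~\ref{lem:red}(i), both kinds of lower semicontinuity are then equivalent to the convexity of $h(x,\cdot)$.

\subsection{What remains open}

The positive results, and the failure of \eqref{K}, hold for every $p\in(1,\infty)$. Theorem~\ref{thm:neg} is proved only for $p=2$, because Proposition~\ref{prop:small} uses Plancherel's theorem. For $p\ne2$, Example~\ref{ex:cyl} shows that locality can fail, but we do not know whether it fails for every operator without regular range. We also require a Lipschitz boundary throughout, whereas \cite[Thm.~4.5]{KKKP} allows rough extension domains.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:red}}\label{app:red}

(i) Let $\varphi$ be smooth, periodic and $\cA$-free with mean zero. Let $s\in\R^m$ and $\eta\in C_c^\infty(\Omega;[0,1])$. The sequence $u_k=s+\eta\,\varphi(k\,\cdot)$ is uniformly bounded and asymptotically $\cA$-free. By Lemma~\ref{lem:FM}(ii) and Vitali's theorem, a subsequence differs from an $\cA$-free sequence by a null sequence in $L^p$. Hence
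\[
\int_\Omega\int_{(0,1)^n}h(x,s+\eta(x)\varphi(y))\md y\md x\ge\int_\Omega h(x,s)\md x .
\]
Let $\eta$ approach the indicator function of a ball, and shrink the ball to a point.

(ii) Suppose that $\{|z_k|^p\}$ is equiintegrable, and that $\{w_k\}$ is bounded in $L^p$ and tends to zero in measure. We claim that
\begin{equation}\label{split}
I(z_k+w_k)-I(z_k)-\int_\Omega h_\infty(x,w_k)\md x\to0 .
\end{equation}
Choose $\delta_k\to0$ such that the measure of $G_k=\{|w_k|>\delta_k\}$ tends to zero. Then $\|w_k\|_{L^p(\Omega\setminus G_k)}\to0$, so the contribution of $\Omega\setminus G_k$ tends to zero by \eqref{cont}. Moreover, $\|z_k\|_{L^p(G_k)}\to0$. Hence the integrals over $G_k$ of $h(x,z_k)$ and of $h(x,z_k+w_k)-h(x,w_k)$ tend to zero. So does that of $(h-h_\infty)(x,w_k)$, because $|h-h_\infty|\le\eps|s|^p+C_\eps$ for every $\eps>0$. This proves \eqref{split}.

``Only if'' is \eqref{split} with $z_k=0$. For ``if'', let $u_k\wto u$ be asymptotically $\cA$-free. Pass to a subsequence that realizes $\liminf I(u_k)$, and write $u_k=z_k+w_k$ as in Lemma~\ref{lem:FM}(ii). Then $z_k\wto u$, and $\{w_k\}$ is asymptotically $\cA$-free. For $R>0$, Lemma~\ref{lem:FM}(iii) applies to $\max\{h,-R\}+R$. Letting $R\to\infty$ and using equiintegrability, we get $\liminf I(z_k)\ge I(u)$. Now \eqref{split} and the hypothesis complete the proof.\qed

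\subsection{Two facts about polynomials}

The first fact is a form of Decell's formula \cite{Dec}, which was applied to constant rank operators in \cite{Rai}.

\begin{lemma}\label{lem:decell}
Let $T(\xi)$ be a real polynomial matrix, and let $\Theta(\xi)$ be the orthogonal projection onto $(\ker T(\xi))^\perp$. There are a polynomial $g\ge0$, $g\not\equiv0$, and a polynomial matrix $M_1$ with $g\Theta=M_1T$.
\end{lemma}

\begin{proof}
Let $l$ be the maximal rank of $T$, and let $\lambda_1,\dots,\lambda_l$ be the $l$ largest eigenvalues of $T^\top T$. The remaining eigenvalues vanish. So the elementary symmetric functions of $\lambda_1,\dots,\lambda_l$ are, up to sign, coefficients of the characteristic polynomial, hence polynomials in $\xi$. Put $g=\lambda_1\cdots\lambda_l$. Testing on eigenvectors gives
\[
g\Theta=g\,\Id-\prod_{i=1}^l(\lambda_i\Id-T^\top T).
\]
The right-hand side is a polynomial in $T^\top T$ without constant term, and its coefficients are polynomials in $\xi$.
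\end{proof}

The second is an elementary form of the uncertainty principle.

\begin{lemma}\label{lem:thin}
Let $g\not\equiv0$ be a polynomial and $M$ a polynomial matrix on $\R^{n-1}$ with $|M|\le g$. Define $\Sigma_\theta$ by \eqref{Sigma}. For all $\theta,\eps>0$ there is $\delta>0$ such that
\[
\int_{|y-y_0|<\delta}|f|^2\md y\le\eps\|f\|_{L^2}^2
\]
for all $y_0$ and all $f\in L^2(\R^{n-1})$ whose Fourier transform vanishes outside $\Sigma_\theta$.
\end{lemma}

\begin{proof}
Let $\gamma(R)$ be the supremum of $|\Sigma_\theta\cap B|/|B|$ over all balls $B$ of radius $R$. We first show that $\gamma(R)\to0$ as $R\to\infty$. The set $\{|\xi|\le1/\theta\}$ contributes $O(R^{1-n})$. For $R\ge1$ and $\alpha\ne0$, scaling and the equivalence of norms on polynomials of bounded degree give
\[
\sup_B|\partial^\alpha M|\le CR^{-1}\sup_B|M|\le CR^{-1}\sup_Bg .
\]
So $g\le C(\theta R)^{-1}\sup_Bg$ on the rest of $\Sigma_\theta\cap B$. The relative measure of this sublevel set tends to zero, uniformly in $B$. Otherwise, rescaling $B$ to the unit ball and normalizing $g$, we would find in the limit a nonzero polynomial that vanishes on a set of positive measure.

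Now choose a Schwartz function $\psi$ such that $|\psi|\ge1$ on the unit ball and $\hat\psi$ is supported in the unit ball. Let $\psi_\delta(y)=\psi((y-y_0)/\delta)$. By the Cauchy--Schwarz inequality,
\[
|\widehat{\psi_\delta f}(\xi)|^2\le C\Big(\delta^{n-1}\int_{\Sigma_\theta\cap B(\xi,1/\delta)}|\hat f|\Big)^2\le C\gamma(1/\delta)\,\delta^{n-1}\int_{B(\xi,1/\delta)}|\hat f|^2 .
\]
Integration in $\xi$ gives $\|\psi_\delta f\|_{L^2}^2\le C\gamma(1/\delta)\|f\|_{L^2}^2$, and the claim follows.
\end{proof}

\end{document}
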